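\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}
\renewcommand{\H}{\mathcal H}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\locus}{locus}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Lines on singular contact varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $H_x$ be the space of contact lines through a general point $x$ of a projective contact manifold $X$. Kebekus \cite{Keb01b} proved that the tangent map
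$$
\begin{array}{rccc}
\tau_x : & H_x & \to & \P(T_X|_x)\\
& \ell & \mapsto & [T_\ell|_x]
\end{array}
$$
is a birational immersion, and that the union $\locus(H_x)$ of these lines has a cone as its normalization. He later showed that $\tau_x$ is an embedding \cite{Keb05}; see \cite{Buc10} for corrections to other parts of that paper. For minimal rational curves on arbitrary manifolds, $\tau_x$ is birational \cite{HM04}, but need be neither immersive \cite{HK15} nor injective \cite{CD15}.

Contact Fano manifolds have now been shown to be homogeneous \cite{OAI26, HLW26}, see also \cite{Fu26}. This classification says nothing about singular varieties, or about forms that degenerate along a divisor. In that generality we know of results on the tangents to lines only for special classes, such as nilpotent orbit closures \cite{Kwo26}. We remove both restrictions, and the contact sheaf need not be ample or even locally free.

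Let $X$ be a normal projective variety of dimension $2n+1\geq 3$ with klt singularities, $L$ a $\mathbb Q$-Cartier Weil divisor, and
$$
\theta\in H^0(X_{\reg},\Omega^1_X\otimes\O_X(L)),\qquad \theta\wedge(d\theta)^n\not\equiv 0 .
$$
A \emph{contact line} is a rational curve $\ell$ which meets the open set where $\theta$ is a contact form, is tangent to $F=\ker\theta$, and satisfies $L\cdot\ell<2$. We fix a bound for the degree of the lines in some projective embedding. This is no restriction if $L$ is ample.

\begin{thm}\label{thm:main}
For a general point $x\in X$ the following holds.
\begin{enumerate}
\item Every contact line through $x$ is smooth at $x$. The tangent map $\tau_x$ is injective and locally bi-Lipschitz.
\item The map $\tau_x$ is immersive at all smooth points of $H_x$, and these include all lines contained in $X_{\reg}$. In particular, $\tau_x$ is a closed embedding if $X$ is smooth and $L$ is ample.
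\item Two distinct lines through $x$ have no other common point at which $L$ is Cartier.
\item Let $H'\subset H_x$ be a compact subvariety such that $L$ is Cartier along its members. Then $\locus(H')$ and the projective cone over $\tau_x(H')$ have isomorphic seminormalizations. If $L$ is ample and Cartier, one can take $H'=H_x$.
\end{enumerate}
\end{thm}

The bound $L\cdot \ell<2$ cannot be relaxed, as conics in the fibers of a projectivized cotangent bundle show. The proof rests on an explicit recursion, which computes the Taylor series of a line from its tangent direction and the way this direction varies with $x$.

Our second result shows that Theorem~\ref{thm:main} describes the minimal rational curves of every singular contact Fano variety in the sense of \cite{Smi24}, other than projective space.

\begin{thm}\label{thm:exist}
Assume that $L$ is ample and Cartier and that $\theta$ is a contact form on all of $X_{\reg}$. Then either $X\cong\P_{2n+1}$, or every point of $X$ lies on a rational curve of $L$-degree one.
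\end{thm}

One would like $\tau_x$ to be a closed embedding in the singular case too. This is false, so ``bi-Lipschitz'' cannot be replaced by ``embedding'' in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:example}
There are triples $(X,L,\theta)$ with $L$ ample such that, for general $x$, the differential of $\tau_x$ kills a non-zero Zariski tangent vector of the reduced space $H_x$. One can require either that $L$ is Cartier, or that $\theta$ is a contact form on all of $X_{\reg}$.
\end{thm}

We do not know whether $\tau_x$ is always an embedding when both conditions hold at once.

\section{Setup}

We work over $\C$ and put $N=2n+1$. The space $\P(V)$ parametrizes lines in $V$. Distances on a complex space are measured in a local embedding. The assumption on the singularities enters through the following result.

\begin{fact}[{\cite[Thm.~5.2]{Keb13}, extending \cite[Thm.~4.3]{GKKP11}}]\label{fact:pull}
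Reflexive differential forms can be pulled back under every morphism of klt varieties. The pull-back is compatible with composition. It agrees with the usual one on the preimage of the smooth locus, whenever this is non-empty.
\end{fact}

For instance, if $L$ is Cartier and $f:\P_1\to X$ has $L$-degree one and meets $X_{\reg}$, then $f^*\theta\in H^0(\P_1,\O(-1))=0$. Tangency to $F$ is therefore automatic.

Fix an embedding $X\subset\P_\nu$ and the degree bound $d_0$. Fix also an affine open set $U\subset X_{\reg}$ on which $\theta$ is contact, a trivialization of $L$ on $U$, and \'etale coordinates $x_1,\dots,x_N$. We will shrink $U$ finitely many times, and a general point is a point of the resulting set.

Let $\H\subset\Hom(\P_1,X)$ be the reduced, locally closed subscheme of birational parametrizations $f$ of contact lines with $\ev(f):=f(0)\in U$. With $t=t_1/t_0$ the coordinate on $\P_1$, we expand $f$ as
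$$
x(t)=x+p_1t+p_2t^2+\cdots .
$$
The $p_k$ are regular $\C^N$-valued functions on $\H$. Put $\H_x=\ev^{-1}(x)$, again with the reduced structure, and $r=2d_0$.

\begin{lem}\label{lem:jets}
The map $(p_1,\dots,p_r)$ is injective and unramified on $\H_x$.
\end{lem}

\begin{proof}
If $f=[f_0:\dots:f_\nu]$ and $g=[g_0:\dots:g_\nu]$ agree modulo $t^{r+1}$, then the polynomials $f_ig_j-f_jg_i$ have degree at most $r$ and are divisible by $t^{r+1}$. So they vanish. The same argument applies over $\C[\varepsilon]/(\varepsilon^2)$.
\end{proof}

We set $H_x=\H_x/\Aut(\P_1,0)$. By Corollary~\ref{cor:immersed} below, $p_1$ vanishes nowhere after shrinking $U$. For each $i$, let $S^i\subset\H$ be the slice where the $i$-th coordinate of $p_1$ is $1$ and that of $p_2$ is $0$. It meets every orbit with $dx_i(p_1)\neq0$ exactly once. The reduced fibers $S^i_x$ are therefore charts of $H_x$, and in these charts $\tau_x$ is given by $p_1$. The products $S^i_x\times\P_1$ glue to a diagram
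$$
H_x\xleftarrow{\ \pi_x\ }U_x\xrightarrow{\ \iota_x\ }\locus(H_x)\subset X,
$$
where $\pi_x$ is a $\P_1$-bundle with a section $\sigma_\infty$ that $\iota_x$ contracts to $x$.

If $L$ is ample and Cartier, curves of degree one cannot degenerate into reducible or multiple cycles. In this case $H_x$ is compact.

\section{Deformations of contact lines}

A \emph{dominating family} is a smooth variety $B$ with a morphism $B\to\H$ such that $\ev:B\to U$ is dominant. We write $\Phi:B\times\P_1\to X$ for the universal morphism and $K=\C(B)\supset\C(X)$ for the function field, and we shrink $B$ whenever convenient. Put $\alpha=\ev^*\theta\in\Omega^1_K$.

Part (1) of the next lemma is a version, for singular varieties, of the sections $s(\vec v)$ constructed in \cite[Sect.~3]{Keb01b}.

\begin{lem}\label{lem:linear}
Let $B$ be a dominating family.
\begin{enumerate}
\item There are $\beta\in\Omega^1_K$ and $u=1+u_1t+u_2t^2+\cdots\in K(t)$ such that
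\begin{equation}\label{eq:linear}
u\cdot\Phi^*\theta=\alpha+t\beta .
\end{equation}
\item Assume that $\alpha$ and $\beta$ are linearly independent. Then the lines have $L$-degree at least one. Let $q=[q_0:q_1]:B\to\P_1$ be a morphism such that $L$ is Cartier along the image of $z(b):=\Phi(b,q(b))$. Then $z^*\theta$, computed with a local generator of $L$, is a non-zero $K$-multiple of $q_0\alpha+q_1\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Since the lines are tangent to $F$, the rational form $\Phi^*\theta$ has no $dt$-term. Removing the common factor of its coefficients, we write $\Phi^*\theta=\varphi\cdot\eta$, where $\eta$ is a nowhere vanishing section of $\Omega^1_K\otimes\O(k)$ on the projective line over $K$, for some $k\geq0$. Choose $m>0$ such that $mL$ is Cartier. Then $\varphi^m$ is a rational section of $\Phi^*\O(mL)\otimes\O(-mk)$.

We claim that this section is regular. Let $\Delta\subset B\times\P_1$ be a prime divisor that dominates $B$. Near the image of its generic point, let $X'\to X$ be the index one cover of $L$. It is \'etale in codimension one, so $X'$ is klt \cite[Prop.~5.20]{KM98}, and $\theta$ becomes an untwisted reflexive form on $X'$. Let $Z$ be the normalization of a component of $(B\times\P_1)\times_XX'$ that dominates $B\times\P_1$.

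By Fact~\ref{fact:pull}, our form pulls back to a form on $Z$ that is regular in codimension one. It can be written as $\sum g_i\,db_i$, where $(b_i)$ is a transcendence basis of $K$. The $db_i$ are linearly independent at the generic point of any divisor that dominates $B$. Hence the $g_i$ are regular along the divisors over $\Delta$. The products of $m$ of the $g_i$ are the coefficients of $\varphi^m\eta^{\otimes m}$ with respect to a generator of $\O(mL)$. As $\eta$ vanishes nowhere, the claim follows.

The divisor of $\varphi^m$ is thus effective, of degree $m(L\cdot\ell-k)$. Therefore $k\leq L\cdot\ell<2$. Since $\Phi^*\theta$ restricts to $\alpha\neq0$ at $t=0$, we obtain (1).

If $\alpha$ and $\beta$ are independent, then $k=1$, and the divisor of $\varphi^m$ has degree less than $m$. Where $L$ is Cartier, its multiplicities are divisible by $m$, and hence zero. After shrinking $B$, we thus have $\Phi^*\theta=\varphi\cdot(t_0\alpha+t_1\beta)$ near the graph of $q$, with $\varphi$ a unit. Restrict this equation to the graph. By Fact~\ref{fact:pull} the left side becomes $z^*\theta$, even if $z$ takes values in the singular locus.
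\end{proof}

For $c\in K$, the reparametrization $t\mapsto t/(1+ct)$ does not change $p_1$. It replaces $\beta$ by $\beta+c\alpha$ and $u_1$ by $u_1+c$. We can therefore always achieve $u_1=0$.

By a \emph{differential polynomial} in $p_1$ we mean a polynomial, with coefficients in $\O(U)$, in the expressions $D_{j_1}\cdots D_{j_s}p_1$ with $s\geq0$. The symbols $D_1,\dots,D_N$ are not assumed to commute.

\begin{prop}\label{prop:recursion}
There are differential polynomials $P_k$, with $P_k(0)=0$, that have the following property. For every dominating family with $u_1=0$, and for all derivations $D_1,\dots,D_N$ of $K$ that extend $\partial/\partial x_1,\dots,\partial/\partial x_N$, we have
$$
p_k=P_k(p_1)\qquad\text{for all }k\geq1.
$$
\end{prop}

\begin{proof}
Tangency to $F$ reads
\begin{equation}\label{eq:one}
\theta_{x(t)}(x'(t))=0 .
\end{equation}
Let $D$ be a derivation of $K$, acting on power series coefficientwise. Take the exterior derivative of \eqref{eq:linear} and evaluate it on $(\partial_t,D)$. Using \eqref{eq:one}, we find
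\begin{equation}\label{eq:two}
u'(t)\,\theta_{x(t)}(Dx(t))+u(t)\,d\theta_{x(t)}(x'(t),Dx(t))=\beta(D).
\end{equation}
The right side does not depend on $t$.

Take $D=D_j$, so that $Dx(t)=e_j+\sum_k(D_jp_k)t^k$. For $k\geq1$, the coefficients of $t^k$ in \eqref{eq:one} and \eqref{eq:two} express
$$
\theta_x(p_{k+1})\qquad\text{and}\qquad u_{k+1}\theta_x(e_j)+d\theta_x(p_{k+1},e_j)
$$
as polynomials over $\O(U)$ in the $p_i$, $D_jp_i$ and $u_i$ with $i\leq k$. These polynomials depend only on $\theta$ and the coordinates. Because $\theta$ is contact on $U$, the map
\begin{equation}\label{eq:iso}
\O_U\oplus T_U\to\O_U\oplus\Omega^1_U,\qquad (a,p)\mapsto\bigl(\theta(p),\ a\theta+d\theta(p,\cdot)\bigr)
\end{equation}
is an isomorphism. We can thus solve for $u_{k+1}$ and $p_{k+1}$, and the $P_k$ are obtained by induction. For $p_1=0$ and $u_1=0$, the recursion is solved by $x(t)=x$ and $u=1$. Hence $P_k(0)=0$.
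\end{proof}

Setting $t=0$ in \eqref{eq:two} gives
\begin{equation}\label{eq:beta}
\beta=\ev^*\bigl(u_1\theta+d\theta(p_1,\cdot)\bigr).
\end{equation}
This is essentially \cite[Prop.~3.1]{Keb01a}. What we add is the use of all higher coefficients of \eqref{eq:two}. The general idea of recovering rational curves from the variation of their tangents is due to Hwang and Mok, see \cite{HM04}.

\begin{cor}\label{cor:immersed}
In every dominating family, $p_1\neq0$, and $\alpha$ and $\beta$ are linearly independent. Consequently, for general $x$, all $f\in\H_x$ are immersive at $0$ and have $L$-degree at least one.
\end{cor}

\begin{proof}
Arrange that $u_1=0$. If $p_1=0$, then all $p_k$ vanish and the maps are constant, which is absurd. Independence follows from \eqref{eq:iso} and \eqref{eq:beta}. The closed subsets of $\H$ where $p_1=0$, or where the $L$-degree is less than one, therefore do not dominate $U$.
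\end{proof}

\begin{cor}\label{cor:slice}
For each $i$ there are differential polynomials $Q_k$ such that $p_k=Q_k(p_1)$ for every dominating family $B\to S^i$ and all derivations $D_j$ as above.
\end{cor}

\begin{proof}
Reparametrize so that $u_1=0$. The coefficients of the new family are the $P_k(p_1)$. The original family is recovered by the substitution $t\mapsto t/(1+ct)$, where $c$ is the $i$-th coordinate of $P_2(p_1)$.
\end{proof}

\section{Injectivity of the tangent map}

Corollary~\ref{cor:slice} concerns only the generic member of a family. To control all lines through $x$, including those where $H_x$ is singular, we apply it along suitable divisors. Let $S=S^i$ be one of the slices.

\begin{prop}\label{prop:lipschitz}
After shrinking $U$, there is for every compact subset of $S\times_US$ a constant $C$ such that all pairs $(f,g)$ in this subset satisfy
$$
|p_k(f)-p_k(g)|\leq C\,|p_1(f)-p_1(g)|\qquad\text{for }k\leq r.
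$$
\end{prop}

\begin{proof}
Shrinking $U$, we may assume that every irreducible component $Z$ of $S\times_US$ dominates $U$. Give $Z$ its reduced structure. It carries two families of lines, with coefficients $p_k$ and $\bar p_k$. Let $I\subset\O_Z$ be the ideal generated by the coordinates of $p_1-\bar p_1$. If $I=0$, then $p_k=\bar p_k$ by Corollary~\ref{cor:slice}.

Otherwise let $\hat Z\to Z$ be the normalized blow-up of $I$, and write $I\O_{\hat Z}=\O_{\hat Z}(-\sum a_EE)$. Shrinking $U$ again, we may assume that each of the finitely many prime divisors $E$ dominates $U$.

Fix one of them. By generic smoothness, there are \'etale coordinates $(x_1,\dots,x_N,y_1,\dots,y_l,s)$ at the generic point of $E$ such that $E=\{s=0\}$. Let $D_j=\partial/\partial x_j$ in these coordinates. These derivations preserve the local ring $\O_{\hat Z,E}$ and its ideal $(s^{a_E})$. The coordinates of $p_1$ and $\bar p_1$ lie in this ring and are congruent modulo $s^{a_E}$. Corollary~\ref{cor:slice} gives
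$$
p_k=Q_k(p_1)\equiv Q_k(\bar p_1)=\bar p_k\pmod{s^{a_E}} .
$$
Since $\hat Z$ is normal, the coordinates of $p_k-\bar p_k$ are sections of $I\O_{\hat Z}$. The inequality thus holds locally on $\hat Z$. As $\hat Z\to Z$ is proper and surjective, it holds on compact subsets of $Z$.
\end{proof}

\begin{cor}\label{cor:tangent}
For general $x$, the map $\tau_x$ is injective and locally bi-Lipschitz, and part (2) of Theorem~\ref{thm:main} holds.
\end{cor}

\begin{proof}
Two points of $H_x$ with the same tangent direction lie in the same chart $S^i_x$ and have the same $p_1$. By Proposition~\ref{prop:lipschitz} and Lemma~\ref{lem:jets}, they are equal. By the same lemma, $(p_1,\dots,p_r)$ is a local embedding of $S^i_x$. Proposition~\ref{prop:lipschitz} therefore says that $\tau_x$ is locally bi-Lipschitz. In particular, its differential is injective at smooth points.

A line through $x$ that is contained in $X_{\reg}$ has $L$-degree one, and is free because $x$ is general \cite[II.3.11]{Kol96}. All nearby curves are again contact lines. Hence $\H_x$ agrees there with $\Hom(\P_1,X,0\mapsto x)$, which is smooth. Finally, an injective immersion of a compact manifold is a closed embedding.
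\end{proof}

\section{The seminormalization of $\locus(H_x)$}

We first show that $\iota_x$ identifies nothing but the points of $\sigma_\infty$, at least where $L$ is Cartier.

\begin{prop}\label{prop:meet}
Let $x$ be general. If two distinct points of $U_x$ have the same image $z$ under $\iota_x$, and if $L$ is Cartier at $z$, then both points lie on $\sigma_\infty$.
\end{prop}

\begin{proof}
The counterexamples form a constructible set. If it dominates $U$, we find two dominating families $\Phi$ and $\bar\Phi$ over the same base $B$ and with the same map $\ev$, together with morphisms $q,\bar q:B\to\P_1$, such that
$$
z(b):=\Phi(b,q(b))=\bar\Phi(b,\bar q(b))
$$
is a counterexample for every $b$. Reparametrize both families so that $u_1=\bar u_1=0$.

By Lemma~\ref{lem:linear} and Corollary~\ref{cor:immersed}, both $q_0\alpha+q_1\beta$ and $\bar q_0\alpha+\bar q_1\bar\beta$ are non-zero multiples of $z^*\theta$. By \eqref{eq:beta} and \eqref{eq:iso}, the vectors
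$$
(q_0,\ q_1p_1)\qquad\text{and}\qquad(\bar q_0,\ \bar q_1\bar p_1)
$$
are then proportional over $K$. If one of $q_1,\bar q_1$ vanishes, so does the other, and both points lie on $\sigma_\infty$. Otherwise we can rescale the parameter of $\bar\Phi$ so that $\bar p_1=p_1$. Then $q=\bar q$, and $\Phi=\bar\Phi$ by Proposition~\ref{prop:recursion}, so the two points coincide. Both cases are contradictions.
\end{proof}

Taking $z=x$, we see that no line has two branches at $x$. Together with Corollaries~\ref{cor:immersed} and~\ref{cor:tangent}, this proves parts (1) and (3) of Theorem~\ref{thm:main}.

\begin{proof}[Proof of part (4) of Theorem~\ref{thm:main}]
Let $U'\to H'$ be the restriction of $U_x$. We construct a section disjoint from $\sigma_\infty$ by Wi\'sniewski's averaging argument, compare \cite[Sect.~2.1]{Buc10}. A hyperplane section of $X$ that misses $x$ pulls back to a divisor in the affine bundle $U'\setminus\sigma_\infty$. Locally on $H'$, this divisor is given by a monic polynomial in $1/t$. The barycenter of its roots is the required section.

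The normal bundle of $\sigma_\infty$ is $\tau_x^*\O(-1)$. Hence $U'$ is the pull-back, under $\tau_x$, of the $\P_1$-bundle $\Bl_{\mathrm{pt}}\P_{2n}\to\P(F|_x)$. We obtain a surjection $\kappa$ from $U'$ onto the projective cone over $\tau_x(H')$. It contracts $\sigma_\infty$ to the vertex. It is injective elsewhere, because $\tau_x$ is injective.

By Proposition~\ref{prop:meet}, $\kappa$ and $\iota_x$ have the same fibers as maps of sets. The image of $(\kappa,\iota_x)$ is therefore a projective variety that maps bijectively onto both the cone and $\locus(H')$. In characteristic zero, a proper bijective morphism induces an isomorphism of seminormalizations.
\end{proof}

\section{Existence of lines}

In this section we prove Theorem~\ref{thm:exist}. We have $-K_X=(n+1)L$, so $X$ is a Fano variety with canonical singularities. The union of the rational curves of $L$-degree one is closed. We assume that its complement $X_0$ is non-empty, and we show that $X\cong\P_N$.

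A \emph{conic} is an irreducible rational curve of $L$-degree two. The conics through a point of $X_0$ cannot degenerate, and so form a compact family \cite[II.2.14]{Kol96}.

The count in the next lemma adapts the method of Fujino, Jovinelly, Lehmann and Riedl \cite[Thm.~3.3]{FJLR26}. They assume that all rational curves have large degree, whereas we know this only for curves that meet $X_0$.

\begin{lem}\label{lem:conics}
Two general points of $X$ lie on a conic.
\end{lem}

\begin{proof}
We degenerate a curve of large degree and show that exactly one conic breaks off.

\subsubsection*{Curves of large degree}
By \cite{JLR25}, the smooth locus of a klt Fano variety contains a $1$-free curve. In particular, there is a smooth projective curve $C$, of genus $g$ say, and a morphism $C\to X_{\reg}$ under which $T_X$ pulls back to an ample bundle.

Fix an effective divisor $A$ of degree $3g+1$ on $C$. Reduce to a finite field and compose with a high power of Frobenius. Ample bundles on curves are $p$-ample \cite[Prop.~7.3]{Har66}, so the resulting map $f$ satisfies $H^1(C,f^*T_X(-A))=0$. Its deformations are unobstructed, and it lifts to characteristic zero.

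We thus find $f:C\to X_{\reg}$ of anticanonical degree $d\geq N(N+1)(3g+1)$ such that $H^1(C,f^*T_X(-D))=0$ for all $D$ of degree $2g+1$. The component $M\subset\Hom(C,X)$ through $f$ has dimension $m=d+N(1-g)$. Evaluation at any $2g+1$ distinct points maps $M$ dominantly to $X^{2g+1}$.

\subsubsection*{A one-parameter family}
Fix an infinite sequence of distinct points $q_0,q_1,\ldots\in C$ and a resolution $\tilde X\to X$. Let $k\subset\C$ be a countable algebraically closed field over which all these data are defined. Transcendence degrees are taken over $k$.

Now let $f\in M$ be generic over $k$, and put $y_i=f(q_i)\in X_0$. Let $s$ be maximal such that $\trdeg(y_0,\dots,y_s)<m$, and write this transcendence degree as $m-\delta$. Then $1\leq\delta\leq N$, and hence $N(s+1)\geq d-Ng$.

The maps in $M$ that send $q_i$ to $y_i$ for all $i\leq s$ form a set with a $\delta$-dimensional component. We cut it down to an irreducible curve $T$ by $\delta-1$ conditions, requiring that $r_j$ be mapped into $D_j$. Here $r_j$ is a new point of our sequence at which evaluation is not yet constant, and $D_j\subset\P_\nu$ is a hyperplane that is generic over all previous choices.

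Let $\bar T$ be the smooth completion of the normalization of $T$. By the rigidity lemma, the rational map $C\times\bar T\dashrightarrow X$ is undefined at some point $(q_0,b)$. Resolving it, we obtain over $b$ a morphism $f':C\to X$ with trees of rational curves attached. The tree at $q_0$ is not contracted, and its image contains $y_0$ and $f'(q_0)$.

\subsubsection*{The count}
Let $h$ be the number of indices $1\leq i\leq s$ with $f'(q_i)\neq y_i$. Let $e$ be the number of indices $j$ with $f'(r_j)\notin D_j$. There is a non-contracted tree at each of these points. The trees at the $q_i$, including the one at $q_0$, meet $X_0$ and so have $L$-degree at least two. The anticanonical degree $d'$ of $f'$ therefore satisfies
\begin{equation}\label{eq:degree}
0\leq d'\leq d-(N+1)(h+1)-(n+1)e .
\end{equation}
In particular $s-h\geq d/N-g-d/(N+1)\geq2g+1$. So $f'$ maps $2g+1$ of the $q_i$ to a generic point of $X^{2g+1}$.

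Lift $f'$ to $\tilde X$, and let $E$ be the pull-back of $T_{\tilde X}$. By generic smoothness, $H^0(C,E)$ surjects onto the sum of the fibers of $E$ at these $2g+1$ points. Hence $E$ contains $\O(D)^{\oplus N}$ for a divisor $D$ of degree $2g$, and $H^1(C,E)=H^1(C,E(-q_0))=0$. As $X$ is canonical, $\deg E\leq d'$. Thus
\begin{equation}\label{eq:upper}
\trdeg f'\leq\chi(E)\leq m-(N+1)(h+1)-(n+1)e .
\end{equation}

On the other hand, the collection of all $y_i$ with $i\leq s$ and all $D_j$ has transcendence degree $m-\delta+(\delta-1)\nu$. Over $k(f')$, its transcendence degree is at most $N(h+1)+(\delta-1)(\nu-1)+e$. Therefore
\begin{equation}\label{eq:lower}
\trdeg f'\geq m-1-N(h+1)-e .
\end{equation}
Comparing \eqref{eq:upper} and \eqref{eq:lower} gives $h+ne\leq0$. So $h=e=0$, and equality holds in both, as well as in the upper bound of \eqref{eq:degree}.

Equality in \eqref{eq:degree} shows that the image of the tree at $q_0$ is a single conic. Equality in \eqref{eq:upper} shows that the lift of $f'$ is a generic point of its component of $\Hom(C,\tilde X)$. Since $H^1(C,E(-q_0))=0$, the point $f'(q_0)$ is then generic in $X$. Equality in \eqref{eq:lower} shows that $y_0$ is generic over $k(f')$. The conic thus joins a generic pair of points.
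\end{proof}

The next argument is modeled on the treatment of singular rational curves in \cite{Keb02}.

\begin{lem}\label{lem:smoothconic}
If $x$ is general, every conic through $x$ is smooth at $x$.
\end{lem}

\begin{proof}
Let $f:\P_1\to X$ parametrize a conic with a singular point $z$. There is a subscheme $\Xi\subset\P_1$ of length two that is mapped to the reduced point $z$. Consider the sections of $f^*L\cong\O(2)$ whose restriction to $\Xi$ comes from $L|_z$. They form a pencil, spanned by the equation of $\Xi$ and a section without zeros on $\Xi$. This pencil is basepoint-free, and so defines a non-trivial involution of $\P_1$.

If the lemma is false, there is an $N$-dimensional family of pairs $(f,\Xi)$ whose points $z$ cover a dense subset of $X$. Take a general point $y\in X_0$ of a general conic in this family. It is not a fixed point of the involution. For dimension reasons, the conic moves in a one-parameter subfamily through $y$.

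By compactness, we obtain a ruled surface $\pi:\Sigma\to B$ over a smooth projective curve and a generically finite morphism $\iota:\Sigma\to X$. This morphism is birational on every fiber and contracts a section $\sigma$ to $y$. In particular $\sigma^2<0$.

The closure of the union of the subschemes $\Xi$ is flat of degree two over $B$. The restriction of $\iota$ to it factors through $B$, because it does so generically. The pencils therefore form a rank two subbundle of $\pi_*\iota^*L$ that is basepoint-free on every fiber. They define an involution of $\Sigma$ over $B$. It preserves the unique negative curve $\sigma$, and hence fixes it pointwise. This contradicts the choice of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $x$ be general. By Lemma~\ref{lem:conics}, there is a component $B$ of the normalized space of conics through $x$ whose universal $\P_1$-bundle $\pi:\Sigma\to B$ has a surjective evaluation map $\iota:\Sigma\to X$. Let $\sigma$ be the contracted section. By Lemma~\ref{lem:smoothconic}, the scheme-theoretic preimage of $x$ is $\sigma$. So $\iota$ lifts to $\tilde\iota:\Sigma\to\Bl_xX$, and the exceptional divisor $E$ pulls back to $\sigma$.

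The divisor $\iota^*L-2\sigma$ has degree zero on the fibers of $\pi$. It is therefore the pull-back of $-2\sigma|_\sigma$, which has positive degree on every curve in $B\cong\sigma$. Consequently, the only curves in $\Sigma$ on which $\tilde\iota^*(L-2E)$ has degree zero are the fibers of $\pi$. In particular, $\tilde\iota$ is finite.

Let $y$ be a general point and $\Gamma$ the strict transform of a conic of $B$ through $y$. Every point of $\tilde\iota^{-1}(y)$ lies on a curve that maps onto $\Gamma$. Since $(L-2E)\cdot\Gamma=0$, this curve is a fiber of $\pi$. General points of $B$ correspond to distinct conics, and $\Gamma$ is smooth at $y$. So $\tilde\iota$ is birational, and hence an isomorphism.

Thus $\Bl_xX$ is a $\P_1$-bundle over $E\cong\P_{N-1}$, with a section whose normal bundle is $\O(-1)$. Extensions of line bundles on $\P_{N-1}$ split. The bundle is therefore $\P(\O\oplus\O(1))$, and $X\cong\P_N$.
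\end{proof}

\section{Tangent maps that are not embeddings}

It remains to prove Theorem~\ref{thm:example}. We will produce the tangent vector as follows. Let $z_\gamma(a)$ be finitely many holomorphic curves in a complex space, all with the same point $z_\gamma(0)$. If numbers $c_\gamma$ satisfy $\sum c_\gamma\,z_\gamma'(0)\otimes z_\gamma'(0)=0$, then
\begin{equation}\label{eq:second}
h\mapsto\sum c_\gamma\,(h\circ z_\gamma)''(0)
\end{equation}
is a derivation of the local ring, that is, a Zariski tangent vector. The construction commutes with holomorphic maps.

\subsubsection*{A finite symplectic group}
Let $V_0=\mathbb H^2=\C^4$. The traceless quaternionic Hermitian $2\times2$ matrices form a Euclidean space $A$ of dimension five, in which $\gamma^2=|\gamma|^2$. Its unit vectors are symplectic involutions of $V_0$. Choose an orthonormal basis $\gamma_1,\dots,\gamma_5$ and put
$$
R=\{\pm\gamma_i\}\cup\{(\pm\gamma_i\pm\gamma_j)/\sqrt2: i\neq j\}.
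$$
Conjugation by $\gamma\in R$ acts on $A$ as minus the reflection in $\gamma$, and so permutes $R$. The only symplectic matrices that commute with $A$ are $\pm1$. Hence $R$ generates a finite group $\Gamma_0\subset\mathrm{Sp}(V_0)$, which contains $-1$.

Let $v\in V_0$ be non-zero and $W=v^\perp$. The map $A\otimes\C\to V_0$, $\gamma\mapsto\gamma v$, takes values in $W$. Its kernel is totally isotropic, and so has dimension at most two. It is thus onto $W$. Put $v_\gamma=(v+\gamma v)/2\in W$.

\begin{lem}\label{lem:relation}
For every $\delta\in W$ there are numbers $(c_\gamma)_{\gamma\in R}$ such that
$$
\sum c_\gamma\,v_\gamma\otimes v_\gamma=0\qquad\text{and}\qquad\sum c_\gamma v_\gamma=\delta .
$$
\end{lem}

\begin{proof}
By duality, it suffices to show that a polynomial of degree at most two on $W$ that vanishes at all $v_\gamma$ is zero. Pull it back to $A\otimes\C$ under the surjection $\gamma\mapsto(v+\gamma v)/2$. It then vanishes on $R=-R$. So its linear part is zero, and its quadratic part is constant on $R$. The quadratic part is therefore a multiple of the norm. As its rank is at most three, it is zero.
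\end{proof}

\subsubsection*{A contact orbifold}
Let $k\geq2$ and $V=V_0\oplus(\C^2)^k$, and set
$$
X=\P(V)/(\Gamma_0\times\{\pm1\}^k).
$$
The quotient map is \'etale in codimension one. The bundle $\O(2)$ and the standard contact form descend to an ample $\mathbb Q$-Cartier divisor $L$ and a contact form $\theta$ on $X_{\reg}$. The divisor $L$ can fail to be Cartier only at eigenvectors with eigenvalue different from $\pm1$. These lie in finitely many isotropic subspaces of $V_0$. Hence the non-Cartier locus has dimension at most one.

Let $x=[v,w_1,\dots,w_k]$ be general. For $\gamma\in R$, $a\in\C$, and $b\in\C^k$ with distinct entries, put
$$
v(t)=v+(\sqrt{1+at}-1)\,v_\gamma,\qquad w(t)=\bigl(\sqrt{1+b_it}\;w_i\bigr)_{i=1,\dots,k}.
$$
Changing the sign of one of the square roots amounts to applying a group element. An invariant of degree $2j$ therefore gives a polynomial of degree at most $j$ in $t$, and $[v(t),w(t)]$ defines a morphism $f_{\gamma,a,b}:\P_1\to X$ of $L$-degree one. It is tangent to $F$, because $v$, $v_\gamma$ and the $w_i$ span an isotropic subspace. It is birational by Corollary~\ref{cor:immersed}. Thus $f_{\gamma,a,b}\in\H_x$. For $a=0$, it does not depend on $\gamma$.

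Fix $b$, and choose $\delta\neq0$ and $c_\gamma$ as in Lemma~\ref{lem:relation}. The first derivative of $(v(t),w(t))$ at $a=0$ is $(tv_\gamma/2,\,0)$, which is linear in $v_\gamma$. So \eqref{eq:second} applies to the curves $a\mapsto f_{\gamma,a,b}$. It yields the tangent vector to $\H_x$ which is represented, near $t=0$, by the vector field
\begin{equation}\label{eq:field}
(-t^2\delta/4,\ 0).
\end{equation}
Since the $b_i$ are distinct, $(\delta,0)$ is not in the span of $(v,w)$ and $(0,w'(0))$. The vector field is therefore not tangent to the line, and it gives a non-zero tangent vector to $H_x$. It vanishes to order two at $t=0$, so it is killed by the differential of $\tau_x$. This is the example in which $\theta$ is contact on $X_{\reg}$.

\subsubsection*{An example with $L$ Cartier}
Choose $m$ such that $mL$ is Cartier and the $\Gamma_0$-invariants of degree $2m$ have no non-trivial common zero in $V_0$. Take $k=2m+2$. Let $X'\subset X$ be defined by two equations
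$$
g_1(v)=h_1(w),\qquad g_2(v)=h_2(w),
$$
where $g_j$ and $h_j$ are general invariants of degree $2m$ on $V_0$ and on $(\C^2)^k$, respectively. These equations come from a basepoint-free linear system which defines a finite map. By Bertini's theorem, $X'$ is a klt variety of odd dimension that misses the non-Cartier locus of $L$. Its tangent space at a general point is a general subspace of codimension two, so $\theta$ is generically contact on $X'$.

Let $x\in X'$ be general. Collect the coefficients of $t,\dots,t^m$ in the two polynomials $h_j(w(t))$ into a vector $\mathbf h(b)\in\C^{2m}$. Define $\mathbf g_\gamma(a)$ in the same way from the $g_j(v(t))$. Then $f_{\gamma,a,b}$ lies in $X'$ if and only if $\mathbf h(b)=\mathbf g_\gamma(a)$. Note that $\mathbf g_\gamma(0)=0$.

We claim that $\mathbf h$ has a zero $b^0$, with distinct entries, at which it is a submersion. This is an open and constructible condition on the irreducible variety of tuples $(g_j,h_j,x)$ with $x\in X'$, so one instance suffices. Let $z_i$ be the square of a linear form on the $i$-th factor $\C^2$, and take
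$$
h_1=\sum_{i\leq m+1}z_i^m,\qquad h_2=\sum_{i>m+1}z_i^m .
$$
For each of the two blocks of indices, the equations read $\sum z_i^mb_i^l=0$ for $l=1,\dots,m$. If the $b_i$ are distinct and non-zero, Vandermonde's determinant shows that there is a solution with all $z_i\neq0$, and that the Jacobian in $b$ has maximal rank there. Choosing the $g_j$ so that $x\in X'$ proves the claim.

Let $\rho$ be a local right inverse of $\mathbf h$ with $\rho(0)=b^0$, and put $b_\gamma(a)=\rho(\mathbf g_\gamma(a))$. The curves $a\mapsto f_{\gamma,a,b_\gamma(a)}$ consist of lines on $X'$. Their first derivatives at $a=0$ are again linear in $v_\gamma$.

Since $\dim W=3$, we can choose $\delta\neq0$ in $W$ with $dg_1|_v(\delta)=dg_2|_v(\delta)=0$. Take $c_\gamma$ as in Lemma~\ref{lem:relation}. The derivation \eqref{eq:second} sends $g_j(v(t))$ to $-t^2dg_j|_v(\delta)/4=0$. It therefore kills $\mathbf g$, and with it $b=\rho(\mathbf g)$. The resulting tangent vector is once more \eqref{eq:field}. This completes the proof of Theorem~\ref{thm:example}. \qed

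\end{document}
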